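\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{subsection}
\setlist[enumerate]{label={(\arabic*)},leftmargin=2em}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Db}{{\bar D}}
\newcommand{\bro}{{\bar\rho}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
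\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{A linear rate for the density of crystalline representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\setcounter{tocdepth}{1}
\begin{abstract}
Let $K/\Q_p$ be unramified and let $\bro$ be any $n$-dimensional mod $p$ representation of $G_K$, with $p\nmid 2n$. We show that every lift of $\bro$ to an Artinian ring with $\m^\ell=0$ is a specialization of a crystalline representation of the same rank with regular Hodge--Tate weights in $[0,C\ell]$, where $C$ is independent of $\ell$. This order of growth is optimal. The proof does not use the infinite fern. We also obtain linear bounds for pseudorepresentations and for the $p$-adic Hecke algebra of modular forms.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

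Crystalline representations are Zariski dense in the deformation spaces of local Galois representations. This allows one to prove a statement about all representations by checking it where $p$-adic Hodge theory applies, and it is a basic step in the $p$-adic Langlands correspondence. By compactness, density means that every torsion representation lies on the crystalline locus once the Hodge--Tate weights are allowed to be large enough. It does not say how large.

There are two ways to give the crystalline locus an integral structure. Following Ramakrishna \cite{Ram} and Wake--Wang-Erickson \cite{WWE}, one can require that the underlying Galois module be a subquotient of a crystalline lattice of any rank. Following Kisin \cite{Kis08}, one can take the Zariski closure of the crystalline points. The first locus has a moduli interpretation. The second, which can be strictly smaller, is the one used in most modularity lifting theorems, and its definition gives little information about its torsion points.

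In this paper we show that Kisin's locus with weights in $[0,h]$ contains every deformation of order up to a constant multiple of $h$. This determines the rate of Zariski density up to a constant, in every rank and for every residual representation, when $K$ is unramified and $p\nmid 2n$.

\subsection{Background}
\label{subsec:background}

Fix an integer $n\geq1$, a prime $p\nmid 2n$, and an unramified extension $K/\Q_p$ of degree $d$. Let $E/\Q_p$ be a finite extension containing $K$, with ring of integers $\cO$, uniformizer $\varpi$ and residue field $\F$. Fix $\bro:G_K\to\GL_n(\F)$, and let $(R,\m)$ be its universal framed deformation ring over $\cO$.

A \emph{point} of $R$ is an $\cO$-algebra homomorphism $z:R\to\overline{\Z}_p$. It is \emph{regular crystalline} if the corresponding representation $\rho_z$ is crystalline, with $n$ distinct Hodge--Tate weights at each embedding of $K$. Let $I_h\subset R$ be the ideal of functions that vanish at all regular crystalline points with weights in $[0,h]$. Put $R_h=R/I_h$.

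Let $\cC_{[a,b]}$ be the category of finite $\Z_p[G_K]$-modules that are subquotients of lattices in crystalline representations with weights in $[a,b]$. It is a stable condition in the sense of \cite{WWE}. The condition $\cC_{[0,h]}$ cuts out a quotient of $R$ that surjects onto $R_h$.

\subsection{Results}

Our main result is Theorem \ref{thm:main}.

\begin{thm*}
There is an integer $C\geq1$ such that the following holds for all $\ell\geq1$. If $f\in R$ satisfies $|f(z)|\leq|p|^{C\ell}$ at every regular crystalline point $z$ with weights in $[0,C\ell]$, then $f\in\m^\ell$. In particular, $I_{C\ell}\subset\m^\ell$.
\end{thm*}

It has the following consequences and complements.
\begin{enumerate}
\item Every lift of $\bro$ to an Artinian ring $A$ with $\m_A^\ell=0$ comes from a regular crystalline representation of rank $n$ over a finite flat $\cO$-algebra, with weights in $[0,C\ell]$ (Corollary \ref{cor:lift}).
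\item The same density bound holds for residually multiplicity-free pseudorepresentations (Corollary \ref{cor:pseudo}).
\item Linear growth is optimal: $I_h\not\subset\m^\ell$ for $\ell>ndh+1$ (Example \ref{eg:sharp}).
\end{enumerate}
By a separate and shorter argument, we prove a global analogue in rank two.
\begin{enumerate}[resume]
\item Under a genericity hypothesis, every Artinian quotient with $\m^\ell=0$ of the $p$-adic Hecke algebra of $\GL_2/\Q$ comes from Tate twists of classical forms of level prime to $p$, with Hodge--Tate weights in $[0,C\ell]$ (Theorem \ref{thm:global}).
\end{enumerate}

The proof of the main theorem has three steps. First, we show that an extension class satisfying $\cC_{[-h,h]}$ lifts to a crystalline class after multiplication by $p^{14h}$. This bounds the depth of congruences between components of $\Spec R_h$ linearly in $h$. Second, we use patching to find components whose special fibers have total multiplicity $\gg h^c$, where $c$ is the codimension of the crystalline locus. These components all lie in one $p$-adic tube, independent of $h$. Third, a length count shows that a function vanishing on so many well-separated components in a fixed tube must have order $\gg h$.

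We do not treat ramified $K$ or primes dividing $2n$, and our constant $C$ is not explicit.

\subsection{Context}

Density of modular points was proved by Gouv\^ea and Mazur \cite{GM} using the infinite fern. The local analogue is due to Colmez \cite{Col} and Kisin \cite{Kis10} in rank two, to Chenevier \cite{Che} and Nakamura \cite{Nak} in higher rank under hypotheses on $\bro$, and to B\"ockle--Iyengar--Pa\v{s}k\=unas \cite{BIPb} in general. Bao \cite{Bao} studies density in characteristic $p$ when $n=2$ and $K=\Q_p$. We know of no previous rate for Kisin's rings in general rank.

The closest quantitative result is that of Gao and Liu \cite{GL}. For any $p$-adic field and any Galois lattice $T$, they realize $T/p^\ell$ as a quotient of a crystalline lattice whose weights grow linearly in $\ell$. That lattice may have much larger rank than $T$, so their theorem concerns the conditions $\cC_{[a,b]}$. It does not produce points of $R_h$; Example \ref{eg:two} shows that the two notions differ. Weights of modular Galois representations modulo prime powers are studied in \cite{CKW,Rus}.

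\subsection{Notation and conventions}

The cyclotomic character $\chi$ has Hodge--Tate weight $1$, and $h$ is always a positive integer. We set
\[
s=n^2+\frac{dn(n-1)}2,\qquad c=\frac{dn(n+1)}2.
\]
Since $K$ contains no primitive $p$-th root of unity, $R$ is an $\cO$-flat integral domain of dimension $1+n^2+dn^2=1+s+c$ \cite[\S1]{BIPa}. Fix a surjection $\cO[[x_1,\dots,x_g]]\to R$. We write $e(-)$ for Hilbert--Samuel multiplicity, and $\widetilde B$ for the normalization of a reduced ring $B$.

\subsubsection{A note on attribution}
Lemma \ref{lem:compare} belongs to the circle of ideas in the limit theorems of Berger \cite{Ber} and Liu \cite{Liu}. The complex in \S\ref{subsec:complex} is a variant of the syntomic complex of a Wach module studied by Abhinandan \cite{Abh}. Lemma \ref{lem:jacobian} rests on the classical theory of the Noether different. The use of patching to bound multiplicities from below is Kisin's \cite{Kis09}. Approximation by algebraic vectors, which we make quantitative in \S\ref{sec:global}, is Emerton's method for proving density \cite[\S5.4]{Eme}.

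\section{The torsion crystalline condition and extensions}

In this section we compare extensions in $\cC_{[-h,h]}$ with crystalline extensions. We review Wach modules in \S\ref{subsec:wach} and compare their torsion quotients in \S\ref{subsec:compare}. The main result, Theorem \ref{thm:ext}, is proved in \S\ref{subsec:complex}.

\subsection{Review of Wach modules}
\label{subsec:wach}

Let $\bA^+=\cO_K[[X]]$, and let $\bA$ be the $p$-adic completion of $\bA^+[1/X]$. Fix a topological generator $\gamma$ of $\Gamma=\mathrm{Gal}(K(\mu_{p^\infty})/K)\cong\Z_p^\times$, and put $u=\chi(\gamma)$. As usual,
\[
\varphi(X)=(1+X)^p-1,\qquad\gamma(X)=(1+X)^u-1,\qquad q=\varphi(X)/X.
\]
Both $X$ and $q$ are units of $\bA$.

Fontaine's functor $L\mapsto D(L)$ is an exact equivalence from finitely generated $\Z_p$-representations of $G_K$ to \'etale $(\varphi,\Gamma)$-modules over $\bA$. By \cite{Her}, the cohomology $H^*(G_K,L)$ is computed by the complex $D(L)\to D(L)^{\oplus2}\to D(L)$ with differentials
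\[
\partial a=((\varphi-1)a,(\gamma-1)a),\qquad\partial(x,y)=(\gamma-1)x-(\varphi-1)y.
\]

Let $D$ be an \'etale $(\varphi,\Gamma)$-module. For an $\bA^+$-submodule $N\subset D$, write $\varphi^*N=\bA^+\varphi(N)$. The elements $(1+X)^i$ for $0\leq i<p$ form a basis both of $\bA^+$ over $\varphi(\bA^+)$ and of $\bA$ over $\varphi(\bA)$. Hence $\varphi^*N\cong\bA^+\otimes_{\varphi,\bA^+}N$. This base change functor is exact and multiplies finite lengths by $p$.

\begin{defn}
An \emph{$h$-lattice} in $D$ is a finitely generated $\bA^+$-submodule $N$ such that $\bA N=D$ and
\[
(\gamma-1)N\subset XN,\qquad q^h\varphi^*N\subset N\subset q^{-h}\varphi^*N.
\]
\end{defn}

If $N$ is an $h$-lattice, then $\gamma$ acts on $X^iN/X^{i+1}N$ by the scalar $u^i$, for every $i\in\Z$.

\begin{thm}[{Wach, Colmez, Berger \cite{Ber}}]
\label{thm:wach}
Let $L$ be a finite free $\Z_p$-representation of $G_K$. If $L[1/p]$ is crystalline with weights in $[-h,h]$, then $D(L)$ contains an $h$-lattice $N(L)$ that is spanned by an $\bA$-basis of $D(L)$. Conversely, if such a lattice exists for some $h$, then $L[1/p]$ is crystalline.
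\end{thm}

The image of an $h$-lattice in a quotient of $D$ is an $h$-lattice. Thus $D(W)$ has an $h$-lattice for every $W\in\cC_{[-h,h]}$. If $D$ is torsion and $D'\subset D$ is a subobject, then the intersection of $D'$ with an $h$-lattice is an $h$-lattice in $D'$, because $\varphi^*$ preserves intersections.

\subsection{Comparison of lattices}
\label{subsec:compare}

\begin{lem}
\label{lem:compare}
If $N$ and $N'$ are $h$-lattices in a torsion \'etale $(\varphi,\Gamma)$-module, then $p^{4h}N\subset N'$.
\end{lem}

\begin{proof}
Put $P=X^hN$ and $Q=X^{-h}N'$. Then $\varphi^*P\subset P$ and $Q\subset\varphi^*Q$. The module $Y=(P+Q)/Q$ has finite length, and $\varphi^*Y=(\varphi^*P+\varphi^*Q)/\varphi^*Q$ is a subquotient of $Y$. Hence $p\len Y\leq\len Y$, so $Y=0$. That is, $X^{2h}N\subset N'$.

It follows that $(N+N')/N'$ is both a submodule of $X^{-2h}N'/N'$ and a quotient of $N/X^{2h}N$. It is therefore killed by $F_-(\gamma)$ and by $F_+(\gamma)$, where
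\[
F_-(T)=\prod_{-2h\leq i<0}(T-u^i),\qquad F_+(T)=\prod_{0\leq i<2h}(T-u^i).
\]
It remains to show that $p^{4h}\in(F_-,F_+)\subset\Z_p[T]$. For every $k\geq0$,
\[
\sum_{m=1}^kv_p(u^m-1)=\sum_{j\geq0}\Big\lfloor\frac{k}{p^j(p-1)}\Big\rfloor\leq k.
\]
Thus the denominators $\prod_{j\neq i}(u^i-u^j)$ in Lagrange interpolation at the roots of $F_-F_+$ all divide $p^{4h}$. So there is $H\in\Z_p[T]$ taking the value $p^{4h}$ at the roots of $F_-$ and the value $0$ at the roots of $F_+$. Then $F_+$ divides $H$ and $F_-$ divides $H-p^{4h}$.
\end{proof}

\subsection{Lifting extension classes}
\label{subsec:complex}

Let $L$ be a lattice in a crystalline representation with weights in $[-h,h]$, and put $N=N(L)$. Define
\[
C^1=q^{-h}N\oplus XN,\qquad C^2=Xq^{-h}N.
\]
We have $\varphi(N)\subset q^{-h}N$, and $\gamma(q)/q\in1+X\bA^+$. Hence $\partial C^1\subset C^2$.

\begin{prop}
\label{prop:H2}
The $p$-power torsion of $C^2/\partial C^1$ is killed by $p^{6h}$.
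\end{prop}

\begin{proof}
Since $\varphi(X^{h+1}N)\subset qX^{h+1}N$, the operator $\varphi$ is topologically nilpotent on $X^{h+1}N$. So $\varphi-1$ is bijective there, and $X^{h+1}N\subset\partial C^1$. Consider the finite free $\Z_p$-modules
\[
Y_0=XN/X^{h+1}N,\qquad Y=q^{-h}N/X^{h+1}N.
\]
The operator $\varphi-1$ induces a $\gamma$-equivariant map $Y_0\to Y$.

Put $\gamma_1=\gamma^{p-1}$ and $u_1=u^{p-1}$. We claim that $\prod_{|i|\leq2h}(\gamma_1-u_1^i)$ kills $Y$. By the Chinese remainder theorem, there is a $\gamma$-equivariant decomposition
\[
Y[1/p]=(N/X^{h+1}N)[1/p]\oplus(q^{-h}N/N)[1/p].
\]
The claim is clear for the first summand. The module $q^{-h}N/N$ is a subquotient of $q^{-2h}\varphi^*N/q^h\varphi^*N$. Now $\gamma_1$ acts trivially on $\bA^+/q=\cO_K[\zeta_p]$, and
\[
(\gamma_1-1)\varphi(N)\subset q\varphi^*N,\qquad\gamma_1(q)/q\equiv u_1\pmod q.
\]
So $\gamma_1$ acts on $q^i\varphi^*N/q^{i+1}\varphi^*N$ by the scalar $u_1^i$. This proves the claim.

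Let
\[
\Theta(T)=(1+T+\dots+T^{p-2})\prod_{0<|i|\leq2h}(T^{p-1}-u_1^i).
\]
Then $(\gamma-1)\Theta(\gamma)$ kills $Y$, and $\Theta(\gamma)$ kills $Y_0$. Moreover,
\[
v_p(\Theta(1))=2\sum_{i=1}^{2h}(1+v_p(i))\leq6h.
\]

Suppose that $w\in C^2$ satisfies $p^jw=(\gamma-1)x-(\varphi-1)y$ with $(x,y)\in C^1$. Then $p^j\Theta(\gamma)w=0$ in $Y$. As $Y$ is torsion-free, $\Theta(\gamma)w\in X^{h+1}N\subset\partial C^1$. Also $(\Theta(\gamma)-\Theta(1))w\in(\gamma-1)q^{-h}N\subset\partial C^1$. Hence $\Theta(1)w\in\partial C^1$.
\end{proof}

Let $H^1_f(G_K,L)$ be the group of classes that become crystalline after inverting $p$.

\begin{thm}
\label{thm:ext}
Let $0\to L/p^j\to W\to\Z/p^j\to0$ be an exact sequence of $(\Z/p^j)[G_K]$-modules, with class $\xi\in H^1(G_K,L/p^j)$. If $W\in\cC_{[-h,h]}$, then $p^{14h}\xi$ lies in the image of $H^1_f(G_K,L)$.
\end{thm}

\begin{proof}
Choose an $h$-lattice $N_W\subset D(W)$, and put $N'=N_W\cap D(L/p^j)$. Apply Lemma \ref{lem:compare} to $\bA^+/p^j$ and the image of $N_W$ in $\bA/p^j$. It gives an element $a\in N_W$ lifting $p^{4h}$. Then $(\varphi-1)a\in q^{-h}N'$ and $(\gamma-1)a\in XN'$. A second application of the lemma gives $p^{4h}N'\subset N/p^jN$. Hence $p^{8h}\xi$ is represented by the cocycle $p^{4h}\partial a\in C^1/p^jC^1$.

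Lift this cocycle to $b\in C^1$. Since $C^2/p^j$ injects into $D(L)/p^j$, we have $\partial b=p^jw$ with $w\in C^2$. By Proposition \ref{prop:H2}, $p^{6h}w=\partial b'$ for some $b'\in C^1$. Then $(x,y)=p^{6h}b-p^jb'$ is a cocycle in $C^1$ lifting $p^{14h}\xi$.

The corresponding extension is $D(L)\oplus\bA v$, where $\varphi v=v+x$ and $\gamma v=v+y$. In it, $N\oplus\bA^+v$ is a $2h$-lattice, because $y\in XN$ and $x\in q^{-h}N\subset q^{-2h}\varphi^*N$. So the extension is crystalline, by Theorem \ref{thm:wach}.
\end{proof}

\section{Congruences between crystalline representations}

In this section we bound the difference between a crystalline deformation ring and its normalization. After a review in \S\ref{subsec:kisin}, we bound the torsion in cotangent modules in \S\ref{subsec:cot}, and the conductor in \S\ref{subsec:cond}.

\subsection{Review of crystalline deformation rings}
\label{subsec:kisin}

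Let $\lambda=(\lambda_{\tau,1}\geq\dots\geq\lambda_{\tau,n})_{\tau:K\to E}$ be a dominant weight. Kisin \cite[Cor.\ 2.7.7, Thm.\ 3.3.8]{Kis08} constructs a reduced $\cO$-flat quotient $R^\lambda$ of $R$ with the following properties. A map from $R$ to a finite $E$-algebra factors through $R^\lambda$ exactly when the resulting representation is crystalline with weights $\lambda_{\tau,i}+n-i$. The ring $R^\lambda[1/p]$ is either zero, or regular and equidimensional of dimension $s$.

For the rest of this section, let $B$ be a non-zero reduced quotient of $R_h$ such that $\Spec B$ is a union of irreducible components of $\Spec R_h$. Then $B$ is $\cO$-flat and equidimensional of dimension $s+1$. Also $B[1/p]$ is regular, so $\widetilde B\subset B[1/p]$. By \cite[Prop.\ 7.3.6]{dJ},
\begin{equation}
\label{eq:dJ}
\widetilde B=\{f\in B[1/p]:|f(z)|\leq1\text{ for all points $z$ of $B$}\}.
\end{equation}

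\begin{lem}
\label{lem:chev}
For every $k$, the map $B\to B/\m^kB$ factors through a reduced quotient $B'$ of $B$ that is finite and flat over $\cO$. Consequently, the representation over any $B$-algebra of finite cardinality satisfies $\cC_{[0,h]}$.
\end{lem}

\begin{proof}
The kernels of the points of $B$ intersect in zero. By Chevalley's lemma, some finite intersection of them lies in $\m^kB$; this defines $B'$. The representation over $B'$ is a crystalline lattice with weights in $[0,h]$. The representation over a $B'$-algebra of finite cardinality is a quotient of a finite sum of copies of this lattice.
\end{proof}

\subsection{Cotangent modules}
\label{subsec:cot}

Let $\Omega$ be the module of continuous differentials of $B/\cO$, and let $J=\Fitt_s(\Omega)$ be the Jacobian ideal.

\begin{prop}
\label{prop:cot}
Let $z:B\to\cO'$ be a point, where $\cO'$ is the ring of integers of a finite extension of $E$. Then $p^{14gh}\in z(J)\cO'$.
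\end{prop}

\begin{proof}
The $\cO'$-module $\Omega_z=\Omega\otimes_{B,z}\cO'$ has rank $s$ and is generated by $g$ elements. So it suffices to show that its torsion is killed by $p^{14h}$.

Let $V$ be the lattice underlying $\rho_z$, and let $L=\Hom_{\cO'}(V,V)$, viewed as a $\Z_p$-lattice. By Kisin's description of first-order deformations, $\Hom(\Omega_z,\cO')$ is the module of cocycles $G_K\to L$ whose class lies in $H^1_f(G_K,L)$.

An element $\xi\in\Hom(\Omega_z,\cO'/p^j)$ gives a map $B\to(\cO'/p^j)[\epsilon]$, and is determined by the associated cocycle $G_K\to L/p^j$. Let $V_\xi$ be the corresponding self-extension of $V/p^j$. It satisfies $\cC_{[0,h]}$ by Lemma \ref{lem:chev}. The module $\Hom_{\cO'}(V,V_\xi)$ is a quotient of $\Hom_{\cO'}(V,\cO')\otimes_{\Z_p}V_\xi$, so it satisfies $\cC_{[-h,h]}$. It contains an extension of $\Z/p^j$ by $L/p^j$ with class $\xi$, namely the preimage of $(\Z/p^j)\cdot\mathrm{id}$.

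By Theorem \ref{thm:ext}, and because coboundaries lift, $p^{14h}\xi$ lifts to $\Hom(\Omega_z,\cO')$. For large $j$, the cokernel of $\Hom(\Omega_z,\cO')\to\Hom(\Omega_z,\cO'/p^j)$ is isomorphic to the torsion of $\Omega_z$.
\end{proof}

\subsection{The conductor}
\label{subsec:cond}

\begin{lem}
\label{lem:jacobian}
We have $J\widetilde B\subset B$.
\end{lem}

\begin{proof}
The ideal $J$ is generated by determinants
\[
\Delta=\frac{\partial(y_1,\dots,y_s,F_1,\dots,F_{g-s})}{\partial(x_1,\dots,x_g)},
\]
where the $y_i$ lie in the maximal ideal of $\cO[[x_1,\dots,x_g]]$ and the $F_i$ vanish in $B$.

Suppose first that $\varpi,y_1,\dots,y_s$ is a system of parameters of $B$. Then $B$ is finite, torsion-free and generically \'etale over $\Lambda=\cO[[y_1,\dots,y_s]]$. Let $I$ be the kernel of the multiplication map $\mu:B\otimes_\Lambda B\to B$. Then
\[
\Delta\in\Fitt_0(\Omega_{B/\Lambda})=\mu(\Fitt_0I)\subset\mu(\Ann I).
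\]
Write $\Delta=\mu(t)$ with $t=\sum a_i\otimes b_i\in\Ann I$. Over the fraction field of $\Lambda$, the element $t$ is $\Delta\otimes1$ times the idempotent of the diagonal. Hence $\Delta x=\sum\mathrm{Tr}(xa_i)b_i$ for all $x\in\widetilde B$. These traces lie in the normal ring $\Lambda$, so $\Delta\widetilde B\subset B$.

In general, fix $k\geq1$. We choose $y_i'=y_i+t_i^{p^k}$ inductively so that $\varpi,y_1',\dots,y_s'$ is a system of parameters. At step $i$, consider the primes of maximal dimension over $(\varpi,y'_1,\dots,y'_{i-1})$. By prime avoidance, there is $t_i$ in the maximal ideal that lies in exactly those of them which do not contain $y_i$. Then $y_i'$ lies in none of them.

Replacing the $y_i$ by the $y_i'$ changes $\Delta$ by a multiple of $p^k$. So $\Delta$ lies in the $p$-adic closure of the ideal $\{b\in B:b\widetilde B\subset B\}$, and ideals of $B$ are closed.
\end{proof}

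\begin{thm}
\label{thm:cond}
If $\eta$ is a prime of $B$ that is minimal over $\varpi$, then $p^{14gh}\widetilde B_\eta\subset B_\eta$.
\end{thm}

\begin{proof}
Put $w=14gh$. The ring $\widetilde B_\eta$ is a finite product of semi-local Dedekind domains. By Lemma \ref{lem:jacobian}, it suffices to show that $v_\fP(J)\leq v_\fP(p^w)$ for each height one prime $\fP$ of $\widetilde B$ containing $p$.

Suppose this fails for $\fP$, and put $m=v_\fP(p)$. Then $v_\fP(f^m)\geq v_\fP(p^{wm+1})$ for all $f\in J$. Choose $a\in\widetilde B\smallsetminus\fP$ that is divisible by $p^{wm+1}$ locally at each other height one prime containing $p$. By normality, $af^m\in p^{wm+1}\widetilde B$ for all $f\in J$. Proposition \ref{prop:cot} now gives $|a(z)|\leq|p|$ at every point $z$. By \eqref{eq:dJ}, $a\in p\widetilde B\subset\fP$, a contradiction.
\end{proof}

\section{Density with linear weights}

We review patching in \S\ref{subsec:patch}, and use it in \S\ref{subsec:tube} to find many crystalline components in a fixed tube. After a lemma in commutative algebra in \S\ref{subsec:izumi}, we prove the main theorem in \S\ref{subsec:main} and its corollaries in \S\ref{subsec:cors}.

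\subsection{Review of patching}
\label{subsec:patch}

For a dominant weight $\lambda$, let $\sigma_\lambda$ be the dual Weyl module over $\cO$ of highest weight $\lambda$, viewed as a representation of $\GL_n(\cO_K)$. The action on $\sigma_\lambda/\varpi$ factors through $\GL_n(\cO_K/p)$.

\begin{thm}[Caraiani--Emerton--Gee--Geraghty--Pa\v{s}k\=unas--Shin]
\label{thm:patch}
After enlarging $E$, there are integers $r,r_0$ and a non-zero exact $\cO$-linear functor $M$ from continuous representations of $\GL_n(\cO_K)$ on finitely generated $\cO$-modules to finitely generated modules over $R[[t]]=R[[t_1,\dots,t_r]]$, such that:
\begin{enumerate}
\item $M(\sigma_\lambda)$ is zero or a maximal Cohen--Macaulay $R^\lambda[[t]]$-module, of rank at most $r_0$ at each generic point;
\item if $\sigma$ is an irreducible $\F$-representation, then $M(\sigma)$ is zero or has support of dimension $s+r$.
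\end{enumerate}
\end{thm}

\begin{proof}
See \cite[\S2 and Lem.\ 4.17, 4.18]{CEGGPS}. The potentially diagonalizable lift assumed there exists by \cite[Thm.\ 6.4.4]{EG}. Exactness and (2) follow from projectivity of the patched module \cite[Prop.\ 2.10]{CEGGPS}.

We have made two changes of presentation. In \textit{loc.\ cit.}, the functor takes values in modules over $R\hat\otimes_\cO R'$, for an $\cO$-flat equidimensional ring $R'$, and the generic ranks are at most one. We restrict scalars along a Noether normalization $\cO[[t]]\subset R'$, over which $R'$ has $r_0$ generators. We also adjust by the inverse transpose and a twist to match our convention on Hodge--Tate weights.
\end{proof}

\subsection{Components in a fixed tube}
\label{subsec:tube}

Assume that $E$ is large enough for Theorem \ref{thm:patch} to hold.

\begin{prop}
\label{prop:tube}
There are an ideal $\fb\subset R$ with $\dim R/\fb\leq s$ and a constant $\varepsilon>0$ with the following property. For each $h\geq dn^2p$, there is a union $\Spec B$ of irreducible components of $\Spec R_{2h}$, with its reduced structure, such that
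\[
\fb\widetilde B\subset p\widetilde B\qquad\text{and}\qquad e(B/\varpi)\geq\varepsilon h^c.
\]
\end{prop}

\begin{proof}
By Theorem \ref{thm:patch}(1), $M(\sigma_\lambda)$ is $\varpi$-torsion-free and is faithful over $B^\lambda[[t]]$, where $\Spec B^\lambda$ is a possibly empty union of components of $\Spec R^\lambda$. Let $\Spec B$ be the union of the $\Spec B^\lambda$ over all $\lambda$ with entries in $[0,h]$. The Hodge--Tate weights that occur lie in $[0,2h]$.

Let $\fb_0$ be the annihilator in $R$ of $M(\F[\GL_n(\cO_K/p)])$. Each irreducible $\F$-representation is a constituent of some $\sigma_\lambda/\varpi$. So $\fb_0$ contains a finite product of ideals $\ker(R\to R^\lambda/\varpi)$, and $\dim R/\fb_0\leq s$.

Each $\sigma_\lambda/\varpi$ is a quotient of a sum of copies of $\F[\GL_n(\cO_K/p)]$. Thus for $b\in\fb_0$ and every $\lambda$, the element $b/\varpi$ acts on $M(\sigma_\lambda)$. It is therefore integral over $B^\lambda[[t]]$, and setting $t=0$ shows that it is integral over $B^\lambda$. Hence $\fb_0\widetilde B\subset\varpi\widetilde B$. We take $\fb$ to be the power of $\fb_0$ with exponent the ramification index of $E$.

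For the multiplicity, we use the following standard formula. If $Y$ is a finitely generated $\varpi$-torsion-free module over a reduced, equidimensional, $\cO$-flat complete local ring $S$, and $Y$ has full dimension, then
\[
e(Y/\varpi)=\sum_{\mathfrak p}\mathrm{rank}_{\mathfrak p}(Y)\,e(S/(\mathfrak p,\varpi)),
\]
where $\mathfrak p$ runs over the minimal primes of $S$. Fix an irreducible $\sigma$ with $M(\sigma)\neq0$. Distinct $\lambda$ give distinct components, so the formula and Theorem \ref{thm:patch} yield
\begin{equation}
\label{eq:mult}
r_0\,e(B/\varpi)\geq\sum_\lambda e(M(\sigma_\lambda)/\varpi)\geq\sum_\lambda[\sigma_\lambda/\varpi:\sigma].
\end{equation}

Let $\mathcal P$ be the lattice of $\cO$-valued functions on $\GL_n(\cO_K)\subset\Z_p^{dn^2}$ given by polynomials over $E$ of degree at most $h$. Then $\mathcal P[1/p]$ is a sum of representations $\sigma_\lambda[1/p]$ with entries of $\lambda$ in $[0,h]$. Each occurs with multiplicity at most its dimension, which is at most $(h+1)^{dn(n-1)/2}$ by Weyl's formula.

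Let $j\geq1$ be maximal with $dn^2p^j\leq h$. The products $\prod_i\binom{y_i}{a_i}$ with $0\leq a_i<p^j$, in the coordinates $y_i$ of $\Z_p^{dn^2}$, belong to $\mathcal P$. Modulo $\varpi$, they span all functions on $(\Z/p^j)^{dn^2}$. So $\mathcal P/\varpi$ contains the regular representation of $\GL_n(\cO_K/p^j)$. This representation is filtered by $p^{(j-1)dn^2}$ copies of the regular representation of $\GL_n(\cO_K/p)$. Hence
\[
(h+1)^{dn(n-1)/2}\sum_\lambda[\sigma_\lambda/\varpi:\sigma]\geq[\mathcal P/\varpi:\sigma]\geq p^{(j-1)dn^2}\geq\Big(\frac{h}{dn^2p^2}\Big)^{dn^2}.
\]
Since $dn^2-dn(n-1)/2=c$, the result follows from \eqref{eq:mult}.
\end{proof}

\subsection{Orders of vanishing}
\label{subsec:izumi}

For an element $x$ of a local ring $(S,\m_S)$, put $\ord_S(x)=\sup\{k:x\in\m_S^k\}$. We use two classical theorems.
\begin{itemize}[leftmargin=2em]
\item (Zariski--Nagata \cite[38.3]{Nag}.) If $S$ is regular and $\mathfrak p$ is a prime, then $\ord_{S_{\mathfrak p}}(x)\leq\ord_S(x)$.
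\item (Izumi--Rees \cite{Ree}.) If $S$ is a complete local domain, there are constants $a,b$ such that $\ord_S(xy)\leq a(\ord_S x+\ord_S y)+b$ for all $x,y$.
\end{itemize}

\begin{lem}
\label{lem:izumi}
Let $A$ be a local domain that is a finite extension of a power series ring $P$ over $\cO$. There is a constant $C_0$ such that, for $f\in A$ and $\ell\geq1$, the inclusion $fA\cap P\subset\m_P^{C_0\ell}$ implies $f\in\m_A^\ell$.
\end{lem}

\begin{proof}
Let $S$ be the normalization of $P$ in a Galois closure of $\mathrm{Frac}(A)$. It is a complete local domain, finite over $A$. Assume $f\neq0$, and let $F$ be the product of its distinct conjugates. Up to sign, $F$ is the constant term of the minimal polynomial of $f$, so $F\in fA\cap P$.

All conjugates of $f$ have the same order in $S$. The Izumi--Rees theorem therefore gives
\[
\ord_P(F)\leq\ord_S(F)\leq a'(\ord_S(f)+1),
\]
with $a'$ independent of $f$. Finally, a power of $\m_S$ lies in $\m_AS$. So the Artin--Rees lemma gives $b'$ with $\m_S^{b'\ell}\cap A\subset\m_A^\ell$ for all $\ell\geq1$.
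\end{proof}

\subsection{The main theorem}
\label{subsec:main}

\begin{thm}
\label{thm:main}
There is an integer $C\geq1$ such that the following holds for all $\ell\geq1$. If $f\in R$ satisfies $|f(z)|\leq|p|^{C\ell}$ at every regular crystalline point $z$ with weights in $[0,C\ell]$, then $f\in\m^\ell$.
\end{thm}

\begin{proof}
We may enlarge $E$. Indeed, $R\otimes_\cO\cO'$ is faithfully flat over $R$, and a power of its maximal ideal lies in the ideal generated by $\m$.

Choose a Noether normalization $P=\cO[[T_1,\dots,T_{s+c}]]\subset R$, over which $R$ has $r_1$ generators. Let $\fb$ be as in Proposition \ref{prop:tube}. Let $\mathcal E$ be the set of primes $\eta\supset\fb$ with $\dim R/\eta=s$. These primes are minimal over $\fb$. So $\mathcal E$ is finite, and there is $a\geq1$ with $\eta^aR_\eta\subset\fb R_\eta$ for all $\eta\in\mathcal E$. None of these data depend on $h$.

Let $h\geq dn^2p$, let $B$ be as in Proposition \ref{prop:tube}, and put $w=28gh$. Suppose that $|f(z)|\leq|p|^{2w}$ at all points of $B$. We will bound the order of $f$ from below.

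Every minimal prime of $B/\varpi$ has dimension $s$. It contains $\fb$, because $\fb\widetilde B\subset p\widetilde B$. Thus
\[
e(B/\varpi)=\sum_{\eta\in\mathcal E}\len(B_\eta/\varpi)\,e(R/\eta).
\]
So some $\eta\in\mathcal E$ satisfies $\len(B_\eta/\varpi)\geq\varepsilon_1h^c$, where $\varepsilon_1>0$ is independent of $h$. Put $Y=B_\eta/p^wB_\eta$. As $B$ is $\cO$-flat,
\begin{equation}
\label{eq:lower}
\len_{R_\eta}Y\geq\varepsilon_1wh^c.
\end{equation}

Theorem \ref{thm:cond}, applied with $2h$ in place of $h$, gives $p^{2w}\widetilde B_\eta\subset p^wB_\eta$. The ideal $\eta^{2aw}$ maps into $p^{2w}\widetilde B_\eta$ by the choice of $a$, and so does $f$ by \eqref{eq:dJ}. Hence $Y$ is killed by both $\eta^{2aw}$ and $f$.

Let $\eta_0=\eta\cap P$. The ring $P_{\eta_0}$ is regular of dimension $c+1$. The prime $\eta$ is maximal in $R\otimes_PP_{\eta_0}$, so this ring surjects onto $R_\eta/\eta^{2aw}R_\eta$, and hence onto $Y$. Thus $Y$ has $r_1$ generators over $P_{\eta_0}$.

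Let $F\in fR\cap P$ be non-zero, of order $\delta$ in $P_{\eta_0}$. The associated graded ring of $P_{\eta_0}/(F)$ is a polynomial ring in $c+1$ variables modulo a form of degree $\delta$. At most $\delta k^c$ monomials of degree less than $k$ fail to be divisible by the leading monomial of that form. Therefore
\[
\len_{R_\eta}Y\leq\len_{P_{\eta_0}}Y\leq r_1\len\big(P_{\eta_0}/(F,\eta_0^{2aw})\big)\leq r_1\delta(2aw)^c.
\]
Comparing with \eqref{eq:lower} and using $w=28gh$, we obtain $\delta\geq\varepsilon_2h$, where $\varepsilon_2>0$ is independent of $h$ and $f$. By the Zariski--Nagata theorem, every element of $fR\cap P$ has order at least $\varepsilon_2h$ in $P$.

Let $C_0$ be the constant of Lemma \ref{lem:izumi} for $P\subset R$. Choose an integer $C_1\geq\max(dn^2p,C_0/\varepsilon_2)$ and take $h=C_1\ell$. Then $f\in\m^\ell$. The theorem follows with $C=56gC_1$.
\end{proof}

\subsection{Lifts and pseudorepresentations}
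\label{subsec:cors}

\begin{cor}
\label{cor:lift}
Let $A$ be an Artinian local $\cO$-algebra with residue field $\F$ and $\m_A^\ell=0$, and let $\rho_A:G_K\to\GL_n(A)$ lift $\bro$. There exist a reduced finite flat local $\cO$-algebra $A'$, a homomorphism $A'\to A$, and a representation $\rho':G_K\to\GL_n(A')$, such that $\rho'\otimes_{A'}A=\rho_A$ and $\rho'[1/p]$ is regular crystalline with weights in $[0,C\ell]$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, the classifying map $R\to A$ factors through $R_{C\ell}$. Apply Lemma \ref{lem:chev} with $B=R_{C\ell}$.
\end{proof}

Now suppose that $\bro$ is a direct sum of pairwise non-isomorphic absolutely irreducible representations. Let $\Db$ be its pseudorepresentation, and let $(R_\Db,\m_\Db)$ be the pseudodeformation ring over $\cO$.

\begin{cor}
\label{cor:pseudo}
If $f\in R_\Db$ vanishes on the pseudorepresentations of all regular crystalline lifts of $\bro$ with weights in $[0,Cn\ell]$, then $f\in\m_\Db^\ell$.
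\end{cor}

\begin{proof}
The universal Cayley--Hamilton algebra over $R_\Db$ is a generalized matrix algebra, with off-diagonal modules $\mathcal A_{i,j}$. Let $S$ be the ring representing its adapted representations. It contains $R_\Db$ and is generated over it by the $\mathcal A_{i,j}$ \cite[\S\S3.1--3.2]{WWE}. It is graded, with $\mathcal A_{i,j}$ in degree $e_i-e_j$, and the product along any cycle of indices lies in $\m_\Db$.

Let $\mathfrak n\subset S$ be generated by $\m_\Db$ and the $\mathcal A_{i,j}$. The universal adapted representation reduces to $\bro$ modulo $\mathfrak n$. So $R_\Db\to S/\mathfrak n^{n\ell}$ factors through $R/\m^{n\ell}$. By Theorem \ref{thm:main}, $f\in\mathfrak n^{n\ell}$.

As $f$ has degree zero, it is an $R_\Db$-linear combination of degree zero products of at least $n\ell$ elements of $\m_\Db$ and the $\mathcal A_{i,j}$. The off-diagonal factors of such a product can be grouped into cycles of length at most $n$. So each product lies in $\m_\Db^\ell$.
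\end{proof}

In particular, the two crystalline pseudodeformation rings compared in \cite[\S5.2]{WWE}, taken with weights in $[0,h]$, both agree with $R_\Db$ modulo $\m_\Db^\ell$ once $h\geq Cn\ell$.

\section{Density of modular forms}
\label{sec:global}

In this section we prove a global analogue of Theorem \ref{thm:main} for $\GL_2/\Q$. The argument uses the fact that every point of the Hecke algebra has an eigenvector in completed cohomology. From the preceding sections we need only Lemma \ref{lem:izumi}.

\subsection{Review of completed cohomology}

Let $\Sigma$ be a finite set of primes containing the odd prime $p$. Let $\bar r:G_{\Q,\Sigma}\to\GL_2(\F)$ be modular and absolutely irreducible. Assume that the semisimplification of $\bar r|_{G_{\Q_p}}$ is not a twist of $1\oplus1$ or of $1\oplus\bar\chi$.

Let $\bT=\bT_{\bar r,\Sigma}$ be the completed Hecke algebra of \cite[\S5.2]{Eme}. It is a reduced, $\cO$-flat, complete Noetherian local ring. Twisting by $\chi^{p-1}$ induces an automorphism of $\bT$. Call a point of $\bT$ \emph{classical} if its Galois representation is a Tate twist of that of a newform of weight at least $2$ and level prime to $p$. Let $J_{[a,b]}\subset\bT$ be the ideal of functions vanishing at all classical points with Hodge--Tate weights in $[a,b]$.

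For each tame level supported in $\Sigma$, the ring $\bT$ acts by operators of norm at most one on the $\bar r$-part $\Pi$ of the completed cohomology of modular curves. We use the following facts.
\begin{enumerate}
\item The $\GL_2(\Z_p)$-representation $\Pi$ is a topological direct summand of $C(\GL_2(\Z_p),E)^{\oplus k}$ for some $k$. On its algebraic vectors of a given highest weight, $\bT$ acts semisimply through classical points of the corresponding Hodge--Tate weights \cite[\S\S5.3--5.4]{Eme}.
\item Every point of $\bT$ has a non-zero eigenspace in $\Pi$ for some tame level, after extending scalars \cite[Thm.\ 1.2.1]{Eme}. This eigenspace is admissible, so it contains a non-zero locally analytic vector \cite[Thm.\ 7.1]{ST}.
\end{enumerate}

\subsection{A linear bound for the Hecke algebra}

\begin{thm}
\label{thm:global}
There is an integer $C\geq1$ such that $J_{[0,C\ell]}\subset\m_\bT^\ell$ for all $\ell\geq1$.
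\end{thm}

\begin{proof}
By twisting, it suffices to prove the same for the ideals $J_h=J_{[-h-2,h+2]}$.

Let $z$ be a point of $\bT$, with a non-zero locally analytic eigenvector $v$. View $v$ as a tuple of functions on $\GL_2(\Z_p)$, extended by zero to $\Z_p^4$. By Amice's theorem, their Mahler coefficients decay exponentially. Truncate the Mahler expansions at total degree $h$ and project back to $\Pi$. This gives vectors $v_h$, killed by $J_h$, that converge to $v$ exponentially fast. For $f\in J_h$ we have $f(z)v=f(v-v_h)$. So there is an integer $a\geq1$, depending on $z$, with
\begin{equation}
\label{eq:approx}
|f(z)|\leq|p|^{h/a-a}\qquad\text{for all $h$ and all $f\in J_h$.}
\end{equation}

Let $A$ be the quotient of $\bT$ by a minimal prime, and let $P=\cO[[T_1,\dots,T_k]]\subset A$ be a Noether normalization. For $a\geq1$, consider the closed set
\[
U_a=\{y\in(p\Z_p)^k:|F(y)|\leq|p|^{h/a-a}\text{ for all $h$ and all }F\in J_hA\cap P\}.
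\]
Every $y$ lies under a point of $A$, so these sets cover $(p\Z_p)^k$ by \eqref{eq:approx}. By Baire's theorem, some $U_a$ contains a ball. After translating the $T_i$, we may assume that this ball is $(p^b\Z_p)^k$ with $b\geq1$.

Let $F\in J_hA\cap P$, and put $m=h/a-a$. Expand in products of falling factorials:
\[
F(p^by)=\sum_I\beta_I\,(y)_I.
\]
Since $F$ has coefficients in $\cO$, we have $|\beta_I|\leq|p|^{|I|}$. Since $I!\,\beta_I$ is an iterated difference of values of $F$ on the ball, we also have $|\beta_I|\leq|p|^{m-|I|}$. Hence $|\beta_I|\leq|p|^{m/2}$, and the same bound holds for the Taylor coefficients of $F(p^by)$. It follows that $\ord_P(F)\geq m/(2b)$.

By Lemma \ref{lem:izumi}, there is $C_A$ with $J_{C_A\ell}A\subset\m_A^\ell$ for all $\ell\geq1$. We conclude by applying the Artin--Rees lemma to the embedding of $\bT$ in the product of the rings $A$.
\end{proof}

\section{Examples}

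We return to the notation of \S\ref{subsec:background}.

\subsection{The rate is optimal}

\begin{eg}
\label{eg:sharp}
Let $\tau\in G_K$ correspond to $1+p\in K^\times$ under local class field theory. For a crystalline point $z$, we have $\det\rho_z(\tau)=(1+p)^{\pm m}$, where $m$ is the sum of all the Hodge--Tate weights. The sign is fixed by the normalization of the reciprocity map. Hence
\[
f=\prod_{m=0}^{ndh}\big(\det\rho^{\mathrm{univ}}(\tau)-(1+p)^{\pm m}\big)\in I_h.
\]
Since $1+p$ is part of a basis of $1+p\cO_K\cong\Z_p^d$, there is a character $\psi:G_K\to1+t\F[[t]]$ with $\psi(\tau)=1+t$. The lift $\bro\otimes\psi$ sends $f$ to $((1+t)^n-1)^{ndh+1}$, which has order $ndh+1$ because $p\nmid n$. So $I_h\not\subset\m^{ndh+2}$.

Together with Theorem \ref{thm:main}, this shows that the least $h$ with $I_h\subset\m^\ell$ lies between $(\ell-1)/(nd)$ and $C\ell$.
\end{eg}

\subsection{The two integral structures differ}

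\begin{eg}
\label{eg:two}
Let $n=1$, $d\geq2$ and $h=p-1$, and let $\bro$ be trivial. Since $H^2(G_K,\F_p)=0$, every class in $H^1(G_K,\F_p)$ lifts to $H^1(G_K,\Z_p(p-1))$. All classes in the latter group are crystalline, as $p-1\geq2$. So every first-order deformation of $\bro$ satisfies $\cC_{[0,h]}$. The ring cut out by this condition therefore has mod $p$ tangent space of dimension $d+1$.

On the other hand, a crystalline character with weights $a_0,\dots,a_{d-1}\in[0,p-1]$ and trivial reduction satisfies $\sum a_ip^i\equiv0\pmod{p^d-1}$. So the $a_i$ are all $0$ or all $p-1$, and the character factors through $\mathrm{Gal}(K^{\mathrm{ur}}(\mu_{p^\infty})/K)$. The mod $p$ tangent space of $R_h$ therefore has dimension at most $2$. Thus a torsion crystalline deformation need not be a point of $R_h$.
\end{eg}

\end{document}
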